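\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\rcr}{\overline{\mathrm{cr}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}

\title{Crossings in geometric drawings of $K_n$:\\ a lower bound without $3$-decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known geometric drawings of $K_n$ are made of three separated wings; they are \emph{$3$-decomposable}. \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos, and Salazar showed that such drawings have at least $0.380029\binom n4-O(n^3)$ crossings. For unrestricted drawings, the best known constant has been $277/729\approx0.379972$. In this paper we remove the hypothesis and raise the constant: every geometric drawing of $K_n$, and indeed every pseudolinear drawing, has at least $0.380033\binom n4-O(n^3)$ crossings. The main tool is a stability theorem. It shows that a set which is far from having three wings has so many extra $(\le k)$-sets for $k\le4n/9$ that nothing can be gained for larger $k$.
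\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in general position in the plane. Joining every two points of $P$ by a segment gives a \emph{geometric drawing} of $K_n$, whose number of crossings we denote by $\rcr(P)$. The \emph{rectilinear crossing number} $\rcr(K_n)$ is the least value of $\rcr(P)$ over all such sets. The problem of finding it goes back to Erd\H os and Guy~\cite{eg}, and even the constant
\[
q_*:=\lim_{n\to\infty}\rcr(K_n)\Big/\binom n4
\]
is unknown. This constant is also the infimum in Sylvester's four point problem~\cite{sw}.

The set $P$ is \emph{$3$-decomposable} if it splits into three \emph{wings} of $n/3$ points each, so that every wing appears between the other two in the orthogonal projection of $P$ onto some side of a fixed enclosing triangle. \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos, and Salazar~\cite{sym} proved that $3$-decomposable sets satisfy
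\[
\rcr(P)\ge\frac2{27}(15-\pi^2)\binom n4-O(n^3),\qquad \frac2{27}(15-\pi^2)=0.3800293\ldots
\]
They conjectured that all optimal sets are $3$-decomposable when $3$ divides $n$, which would turn this into a bound for $q_*$. We obtain a larger constant, and we do not need the conjecture. Put
\[
a_j:=3\binom{j+1}2\quad(1\le j\le5),\qquad a_j:=3\binom{j+1}2-12\quad(j\ge6).
\]

\begin{theorem}\label{thm:main}
Let $P$ be any set of $n$ points in general position. Then $\rcr(P)\ge q_0\binom n4-O(n^3)$, where
\[
q_0:=\frac{41}{108}+\frac1{331776}+\sum_{j=2}^\infty\frac1{6j(j+1)a_j^2}>0.380033.
\]
The same bound holds for the number of crossings in any pseudolinear drawing of $K_n$.
\end{theorem}

A \emph{$(\le k)$-set} of $P$ is a nonempty subset with at most $k$ points that some line cuts off from the remaining points. Let $\chi_{\le k}(P)$ be the number of such subsets. Our starting point is the identity
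\begin{equation}\label{eq:id}
\rcr(P)=\sum_{1\le k<n/2}(n-2k)\,\chi_{\le k}(P)+O(n^3)
\end{equation}
of \'Abrego and Fern\'andez-Merchant~\cite{af} and of Lov\'asz, Vesztergombi, Wagner, and Welzl~\cite{lvww}. Write $x_+:=\max(x,0)$ and
\[
A(k,n):=\tfrac32k^2+\tfrac32(k-n/3)_+^2 .
\]
Up to lower order terms, $A(k,n)$ is the lower bound for $\chi_{\le k}(P)$ of Aichholzer, Garc\'ia, Orden, and Ramos~\cite{agor}, and it is tight for $k\le4n/9$~\cite{central}. We measure the excess of $P$ in that range by
\[
\Delta(P):=\sum_{1\le k\le4n/9}(n-2k)\bigl(\chi_{\le k}(P)-A(k,n)\bigr).
\]
For $4n/9<k<n/2$ we set $m:=n-2k-1$ and
\begin{equation}\label{eq:C}
C(k,n):=A(k,n)+\sum_{j=2}^\infty\frac{(n-a_jm)_+^2}{6j(j+1)}+\frac m3\,(n-48m)_+ .
\end{equation}
If we drop the last term and omit the $-12$ from the definition of $a_j$, we recover, up to lower order terms, the bound $B(k,n)$ proved in~\cite{sym} for $3$-decomposable sets. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} from the next result, which is proved in Section~\ref{sec:ksets}.

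\begin{theorem}\label{thm:ksets}
Let $P$ be a set of $n$ points in general position, where $n$ is a sufficiently large multiple of $18$.
\begin{enumerate}
\item[\rm(a)] If $1\le k\le n/2-4$, then $\chi_{\le k}(P)\ge A(k,n)$. In particular, $\Delta(P)\ge0$.
\item[\rm(b)] If $\Delta(P)\le n^4/24000$ and $4n/9<k<n/2$, then
\[
\chi_{\le k}(P)\ge C(k,n)-242\,w(m)\frac{\Delta(P)}{n^2}-O(n),
\]
where $w(m):=1$ if $m>n/48$, and $w(m):=4$ otherwise.
\end{enumerate}
\end{theorem}

Part (a) is the bound of~\cite{agor}, which was extended to the pseudolinear setting in~\cite{ext}. The new statement is (b). Its point is that the loss is \emph{linear} in $\Delta(P)$, with a coefficient small enough for $\Delta(P)$ itself to pay for it in~\eqref{eq:id}.

Several earlier ideas enter the proof. The induction that removes three extreme points at a time comes from~\cite{agor}; we keep track of its error terms to find three approximate wings. The outcome is a quantitative counterpart of a theorem of Cetina, Hern\'andez-V\'elez, Lea\~nos, and Villalobos~\cite{chlv}, who showed that sets minimizing $\chi_{\le k}$ for all $k\le n/3$ are $3$-decomposable. Inside the wings we use a degree inequality in the spirit of Lov\'asz~\cite{lov}, as was done in~\cite{bs,sym}. We go beyond $B(k,n)$ by cutting each wing once more, with a ham-sandwich line, as in Willard's partitions~\cite{wil}. (For $k$ extremely close to $n/2$, Dey's method~\cite{dey} gives estimates of a better order. We do not use it.)

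The best bounds known before this work were $277/729\le q_*<0.38045$; the lower one is from~\cite{central} and the upper one from~\cite{ongoing}. Theorem~\ref{thm:main} removes about $13\%$ of this gap. We do not determine $q_*$, and we do not expect $q_0$ to be its value. We also leave open the decomposability conjecture of~\cite{sym}, and the question of whether $B(k,n)$ bounds $\chi_{\le k}(P)$ from below for every set $P$ and each individual $k$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Deleting points creates no crossings, so we may assume that $n$ is a large multiple of $18$. Write $\Delta=\Delta(P)$. Comparing the sum with an integral gives
\[
\sum_{1\le k<n/2}(n-2k)A(k,n)=\Bigl(\frac38+\frac1{216}\Bigr)\binom n4+O(n^3)=\frac{41}{108}\binom n4+O(n^3).
\]
Hence, by~\eqref{eq:id},
\begin{equation}\label{eq:split}
\rcr(P)=\frac{41}{108}\binom n4+\Delta+\sum_{4n/9<k<n/2}m\,\bigl(\chi_{\le k}(P)-A(k,n)\bigr)+O(n^3).
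\end{equation}
By Theorem~\ref{thm:ksets}(a), the last sum is at least $-O(n^2)$. So if $\Delta>n^4/24000$, we obtain the constant $41/108+1/1000$, which exceeds $q_0$.

Suppose now that $\Delta\le n^4/24000$, and apply Theorem~\ref{thm:ksets}(b). In~\eqref{eq:split}, $m$ runs over the odd integers in $(0,n/9)$. Since
\[
\frac12\int_0^{n/a}x(n-ax)^2\,dx=\frac1{a^2}\cdot\frac{n^4}{24}
\quad\text{and}\quad
\frac12\int_0^{n/48}\frac{x^2}3(n-48x)\,dx=\frac1{331776}\cdot\frac{n^4}{24},
\]
the terms $m\,(C(k,n)-A(k,n))$ add up to $(q_0-41/108)\binom n4+O(n^3)$. Moreover,
\[
\sum_m m\,w(m)=\Bigl(\frac1{324}+\frac1{3072}\Bigr)n^2+O(n),
\qquad 242\Bigl(\frac1{324}+\frac1{3072}\Bigr)<\frac56 .
\]
As $0\le\Delta=O(n^4)$, we conclude that
\[
\rcr(P)\ge q_0\binom n4+\frac\Delta6-O(n^3).
\]
The numbers $a_2,\dots,a_{11}$ are $9,18,30,45,51,72,96,123,153,186$. Truncating the series at $j=11$ already gives $q_0>0.38003302$.

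Equation~\eqref{eq:id} also holds for pseudolinear drawings, through their allowable sequences (see~\cite[Section~2]{central}), and we prove Theorem~\ref{thm:ksets} for allowable sequences. Thus the same calculation covers the pseudolinear case. \qed

\section{Proof of Theorem~\ref{thm:ksets}}\label{sec:ksets}

We work with the allowable sequences of Goodman and Pollack~\cite{gp}, indexed by a continuous time $t\in\mathbb R/2\mathbb Z$. An \emph{allowable sequence} on a set $P$ assigns an ordering of $P$ to all but finitely many times. At each exceptional time, two adjacent elements are transposed. The orderings at the \emph{opposite} times $t$ and $t+1$ are the reverse of each other, and every pair is transposed exactly once in $[t,t+1)$. Whenever we choose a time, we choose a nonexceptional one. For a point set, we first perturb the points so that no two connecting lines are parallel, and then order them by their projections in the direction of angle $\pi t$.

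Every subset $Q\subseteq P$ inherits an allowable sequence. We write $S^Q_\kappa(t)$ for the set of the first $\kappa$ elements of $Q$ at time $t$. For $x\in P$, we write $\rk^Q_t(x)$ for the number of elements of $Q$ that precede $x$ at time $t$. A transposition of two elements of $Q$ has \emph{level} $\ell$ in $Q$ if it exchanges the positions $\ell$ and $\ell+1$ of the ordering of $Q$. We count transpositions over the whole circle of times, so each pair contributes two, with levels $\ell$ and $|Q|-\ell$. Let $\chi_{\le k}(Q)$ be the number of transpositions of level at most $k$. For a point set and $k<|Q|/2$, this is the number of $(\le k)$-sets.

From now on $P$ carries an arbitrary allowable sequence, $n=|P|$ is a large multiple of $18$, and $\Delta=\Delta(P)$. Given three times $\theta_1,\theta_2,\theta_3$, define
\[
u_Q(\kappa):=\min(3\kappa,|Q|)-\bigl|S^Q_\kappa(\theta_1)\cup S^Q_\kappa(\theta_2)\cup S^Q_\kappa(\theta_3)\bigr|\ge0,
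\]
and
\[
y:=\frac{7n}{18},\qquad \xi:=\sum_{\kappa=1}^y u_P(\kappa).
\]
If $P$ is $3$-decomposable and the $s$-th wing comes first at time $\theta_s$, then $\xi=0$. In general, $\xi$ measures how far the three times are from exhibiting three wings.

\begin{proposition}\label{pro:stab}
If $1\le k\le n/2-4$, then $\chi_{\le k}(P)\ge A(k,n)$. If $\Delta\le n^4/24000$, then there are three times for which $\xi\le242\,\Delta/n^2$.
\end{proposition}

\begin{proposition}\label{pro:wings}
Suppose that $\xi\le n^2/72$ for some three times. If $4n/9<k<n/2$, then
\[
\chi_{\le k}(P)\ge C(k,n)-w(m)\,\xi-O(n).
\]
\end{proposition}

Since $242/24000<1/72$, these two statements give Theorem~\ref{thm:ksets} for every allowable sequence. We prove them in the next two sections.

\section{Proof of Proposition~\ref{pro:stab}}

\subsection{Three extreme elements}

An element $x\in Q$ is \emph{extreme} if it is the first element of $Q$ at some time $t$. Then $x$ only moves backward in $Q$ during $[t,t+1]$, and only moves forward during $[t+1,t+2]$. In particular, $x$ takes part in exactly two transpositions of each level in $Q$.

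\begin{lemma}\label{lem:triple}
Let $N=|Q|\ge6$. There are a set $T$ of three extreme elements of $Q$ and a division of the circle of times into six arcs
\[
I_1,\quad I_3+1,\quad I_2,\quad I_1+1,\quad I_3,\quad I_2+1,
\]
in this cyclic order, with the following property. At every time $t$, at most two elements $x\in T$ satisfy $\rk^Q_t(x)<N/2-1$. If $t\in I_1\cup I_2\cup I_3$, then at most one does.
\end{lemma}

\begin{proof}
Let $h=\lfloor(N-1)/2\rfloor$. For each extreme $x$, choose a time $t_x$ at which $x$ is on its way forward and $\rk^Q_{t_x}(x)=h$. We do this so that no two of the chosen times are equal or opposite. At time $t_x+1$ the rank of $x$ is $N-1-h\ge h$. Hence its rank is at least $h\ge N/2-1$ outside the half-circle $H_x:=[t_x,t_x+1]$.

At any time some extreme element has rank $0$, so the arcs $H_x$ cover the circle. Take a minimal subcover. No time lies in three of its arcs, and each arc has a subarc that is covered only once. So its total length is less than $4$, and it has at most three arcs. Two arcs do not suffice, by the choice of the $t_x$. Let $T$ consist of the three corresponding elements.

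If a time other than the six endpoints lies in $c$ of the three arcs, then the opposite time lies in $3-c$ of them. Thus $c\in\{1,2\}$, and $c$ changes at every endpoint. Let $I_1,I_2,I_3$ be the arcs on which $c=1$.
\end{proof}

We call the arcs $I_s$ \emph{good} and the arcs $I_s+1$ \emph{bad}.

\begin{lemma}\label{lem:good}
Let $Q'\subseteq Q$ and $\kappa\le|Q'|/2$. Let $\gamma(\kappa)$ be the number of transpositions of level $\kappa$ in $Q'$ that occur in the good arcs.
\begin{enumerate}
\item[\rm(i)] If $\theta_s\in I_s$ for $s=1,2,3$, then $\bigl|\bigcup_sS^{Q'}_\kappa(\theta_s)\bigr|\ge3\kappa-\gamma(\kappa)$. In particular, $\gamma(\kappa)\ge(3\kappa-|Q'|)_+$.
\item[\rm(ii)] Each bad arc contains at least $\kappa-\gamma(\kappa)$ transpositions of level $\kappa$ in $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_s$ be the set of elements that stay in $S^{Q'}_\kappa(t)$ throughout $I_s$. Then $\sum_s(\kappa-|K_s|)\le\gamma(\kappa)$. Any two good arcs have a pair of opposite endpoints, and the sets $S^{Q'}_\kappa$ at opposite times are disjoint. So the $K_s$ are pairwise disjoint, which gives (i).

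Consider the bad arc between $I_1$ and $I_2$. At its start, $S^{Q'}_\kappa$ contains $K_1$. At its end, it contains $K_2$, and hence at most $\kappa-|K_2|$ elements of $K_1$. So at least $|K_1|+|K_2|-\kappa\ge\kappa-\gamma(\kappa)$ elements have left it. The other bad arcs are treated in the same way.
\end{proof}

\subsection{Peeling}

Let $P_0=P$ and $n_i=n-3i$. For $0\le i<n/4$, let $T_i$ be a triple given by Lemma~\ref{lem:triple} for $P_i$, and let $P_{i+1}=P_i\setminus T_i$. We write $\ell_i(\tau)$ for the level in $P_i$ of a transposition $\tau$.

Let $\tau$ be a transposition of $P_{i+1}$ with $\ell_{i+1}(\tau)\le n_i/2-4$. Its \emph{defect} $\df_i(\tau)$ is $2$ minus the number of elements of $T_i$ that precede it, so that
\[
\ell_i(\tau)=\ell_{i+1}(\tau)+2-\df_i(\tau).
\]
An element of $T_i$ that precedes $\tau$ has rank at most $n_i/2-3$ in $P_i$. By Lemma~\ref{lem:triple}, the defect is nonnegative, and it is positive if $\tau$ occurs in a good arc of $T_i$.

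For $0\le\kappa\le n_i/2-5$, let $D_i(\kappa)$ be the number of transpositions $\tau$ of $P_{i+1}$ with $\ell_{i+1}(\tau)\ge\kappa$ and $\ell_i(\tau)\le\kappa+1$. Each $\tau$ is counted for the values
\begin{equation}\label{eq:counted}
\ell_{i+1}(\tau)-\df_i(\tau)<\kappa\le\ell_{i+1}(\tau).
\end{equation}
Let $\gamma_i$ be the function of Lemma~\ref{lem:good} for $Q'=P_{i+1}$ and the arcs of $T_i$. Then $D_i(\kappa)\ge\gamma_i(\kappa)$, and so
\begin{equation}\label{eq:delta}
\delta_i(\kappa):=D_i(\kappa)-(3\kappa-n_{i+1})_+\ \ge\ \gamma_i(\kappa)-(3\kappa-n_{i+1})_+\ \ge\ 0 .
\end{equation}

At least $6(\kappa+1)-3$ transpositions of level at most $\kappa+1$ in $P_i$ involve an element of $T_i$. Also, every transposition with $\ell_{i+1}\le\kappa-1$ has $\ell_i\le\kappa+1$. Therefore
\[
\chi_{\le\kappa+1}(P_i)\ge\chi_{\le\kappa-1}(P_{i+1})+(6\kappa+3)+(3\kappa-n_{i+1})_++\delta_i(\kappa).
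\]
Fix $k\le n/2-4$, and add these inequalities for $\kappa=k-1-2i$ and $0\le i\le(k-1)/2$. The terms $6\kappa+3$ add up to $3\binom{k+1}2$. The terms $(3\kappa-n_{i+1})_+=3(k-n/3-i)_+$ add up to at least $\frac32(k-n/3)_+^2$. Thus
\[
\chi_{\le k}(P)-A(k,n)\ge\sum_{0\le i\le(k-1)/2}\delta_i(k-1-2i)\ge0 .
\]
This proves the first assertion of Proposition~\ref{pro:stab}. Summing over $k\le4n/9$, we also get
\begin{equation}\label{eq:budget}
\Delta\ge\sum_{\substack{i,\kappa\ge0\\ \kappa+2i+1\le4n/9}}\bigl(n-2(\kappa+2i+1)\bigr)\,\delta_i(\kappa).
\end{equation}

\subsection{Choosing the three times}

Assume now that $\Delta\le n^4/24000$. We first choose where to stop peeling. For $1\le J\le n/18$, let
\[
X_J:=\sum_{\kappa=1}^{y-J}\delta_{J-1}(\kappa)+\sum_{\kappa=1}^{n/3-J}\delta_{J-1}(\kappa).
\]
In~\eqref{eq:budget}, the terms of the first sum have coefficient at least $n/9$, and those of the second have coefficient at least $2n/9$. Hence $\frac n9\sum_JX_J\le\Delta$, and we may fix $J$ with
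\begin{equation}\label{eq:X}
X_J\le162\,\Delta/n^2 .
\end{equation}
Set
\[
Q:=P_J,\qquad N:=|Q|=n-3J,\qquad O:=P\setminus Q,\qquad \delta:=\delta_{J-1},\qquad \rho:=2n/9 .
\]
From here on, the good and bad arcs are those of $T_{J-1}$. Note that $\rho+J\le n/3-J=N/3$.

Call a transposition of $Q$ \emph{low} if its level in $Q$ is at most $\rho$. For $\kappa\le\rho$ we have $\gamma_{J-1}(\kappa)\le\delta(\kappa)$, and $\delta(\kappa)$ appears twice in $X_J$. By Lemma~\ref{lem:good}(ii), the number of low transpositions in each bad arc is at least
\begin{equation}\label{eq:many}
\frac{\rho^2}2-\frac{X_J}2\ge\Bigl(\frac2{81}-\frac{81}{24000}\Bigr)n^2>\frac{n^2}{48}.
\end{equation}

Let $\tau$ be low. By downward induction on $i<J$, we have $\ell_{i+1}(\tau)\le\rho+2(J-i-1)\le n/3-2i-2$, and $\df_i(\tau)$ is defined and nonnegative. Let
\[
\Lambda(\tau):=\sum_{i<J}\df_i(\tau)=2J-\bigl|\{x\in O: x\text{ precedes }\tau\}\bigr| .
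\]
By~\eqref{eq:counted}, $\tau$ is counted in $D_i(\kappa)$ for exactly $\df_i(\tau)$ values of $\kappa$, all of which satisfy $\kappa+2i+1\le n/3$. For such values $D_i(\kappa)=\delta_i(\kappa)$, and the coefficient in~\eqref{eq:budget} is at least $n/3$. Therefore
\[
\sum_{\tau\text{ low}}\Lambda(\tau)\le3\Delta/n .
\]
Let $\tau_s$ be a low transposition in the bad arc $I_s+1$ for which $\Lambda_s:=\Lambda(\tau_s)$ is smallest. By~\eqref{eq:many},
\begin{equation}\label{eq:Lambda}
\Lambda:=\Lambda_1+\Lambda_2+\Lambda_3\le144\,\Delta/n^3 .
\end{equation}
Let $t_s$ be a time immediately after $\tau_s$, and let $\theta_s:=t_s+1\in I_s$. These are our three times. By Lemma~\ref{lem:good}(i) and~\eqref{eq:delta},
\begin{equation}\label{eq:uQ}
u_Q(\kappa)\le\gamma_{J-1}(\kappa)-(3\kappa-N)_+\le\delta(\kappa)\qquad(1\le\kappa\le y-J).
\end{equation}

\subsection{Putting back the peeled elements}

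For $x\in O$, let $\sigma(x)$ be the set of those $s\in\{1,2,3\}$ for which $x$ precedes $\tau_s$. Exactly $J+\Lambda_s$ elements $x\in O$ have $s\notin\sigma(x)$, and
\begin{equation}\label{eq:sigma}
\sum_{x\in O}\bigl(2-|\sigma(x)|\bigr)=\Lambda .
\end{equation}

\begin{lemma}\label{lem:outer}
Let $x\in O$. Then $|\sigma(x)|\le2$. If $s\in\sigma(x)$, then $\rk^Q_{\theta_s}(x)>y$. If $|\sigma(x)|=2$ and $s\notin\sigma(x)$, then $\rk^Q_{\theta_s}(x)<\rho$.
\end{lemma}

\begin{proof}
If $s\in\sigma(x)$, then $\rk^Q_{t_s}(x)<\rho$, and so $\rk^Q_{\theta_s}(x)>N-\rho\ge11n/18>y$.

Since $x$ is extreme in $Q\cup\{x\}$, the times $t$ with $\rk^Q_t(x)<\rho$ form an arc. This arc contains no two opposite times, because $2\rho\le N$. Suppose, say, that $1,2\in\sigma(x)$, so that the arc contains $t_1$ and $t_2$. One of the two arcs joining $t_1$ to $t_2$ contains $I_1$, and hence the time opposite to $t_1$. So our arc contains the other one, which contains $I_3$. It follows that it contains $\theta_3$ and does not contain $t_3$. Thus $\rk^Q_{\theta_3}(x)<\rho$ and $3\notin\sigma(x)$.
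\end{proof}

\begin{lemma}\label{lem:transfer}
If $1\le\kappa\le\rho+J$, then $u_P(\kappa)\le u_Q(\kappa)+\Lambda$. If $\rho+J<\kappa\le y$, then $u_P(\kappa)\le u_Q(\kappa-J)+2\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\kappa\le\rho+J$, so that $3\kappa\le N$. Then $u_P(\kappa)=\sum_{p\in P}(c(p)-1)_+$, where $c(p)$ is the number of sets $S^P_\kappa(\theta_s)$ that contain $p$. The same formula holds for $Q$. Since $S^P_\kappa(\theta_s)\cap Q\subseteq S^Q_\kappa(\theta_s)$, the elements of $Q$ contribute at most $u_Q(\kappa)$. By Lemma~\ref{lem:outer}, each $x\in O$ has $c(x)\le3-|\sigma(x)|$. By~\eqref{eq:sigma}, these elements contribute at most $\Lambda$.

Suppose now that $\rho+J<\kappa\le y$. Let $R_s$ be the set of $x\in O$ with $\sigma(x)=\{1,2,3\}\setminus\{s\}$. By~\eqref{eq:sigma}, $|R_1\cup R_2\cup R_3|\ge3J-\Lambda$. At time $\theta_s$, consider the initial segment of $P$ that ends with the $(\kappa-J)$-th element of $Q$. By Lemma~\ref{lem:outer}, it contains $R_s$, and it contains no $x\in O$ with $s\in\sigma(x)$. Its length is therefore at most $(\kappa-J)+(J+\Lambda_s)$. Hence $S^P_\kappa(\theta_s)$ contains all but at most $\Lambda_s$ elements of $S^Q_{\kappa-J}(\theta_s)\cup R_s$. It follows that
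\[
\Bigl|\bigcup_sS^P_\kappa(\theta_s)\Bigr|\ge\Bigl|\bigcup_sS^Q_{\kappa-J}(\theta_s)\Bigr|+3J-2\Lambda .
\]
The claim follows, since $\min(3\kappa,n)=\min(3(\kappa-J),N)+3J$.
\end{proof}

Combining Lemma~\ref{lem:transfer} with~\eqref{eq:uQ}, and then using~\eqref{eq:X} and~\eqref{eq:Lambda}, we obtain
\[
\xi\le\sum_{\kappa=1}^{\rho+J}\delta(\kappa)+\sum_{\kappa=\rho+1}^{y-J}\delta(\kappa)+(2y-\rho)\Lambda
\le X_J+\frac{5n}9\Lambda\le(162+80)\frac\Delta{n^2}.
\]
This completes the proof of Proposition~\ref{pro:stab}. \qed

\section{Proof of Proposition~\ref{pro:wings}}

Fix three times with $\xi\le n^2/72$, fix $k$ with $4n/9<k<n/2$, and let $m=n-2k-1$. Let $G$ be the graph on $P$ whose edges are the pairs transposed at the $m$ central levels $k+1,\dots,n-k-1$. We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. Since
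\[
\chi_{\le k}(P)=\binom n2-e(P),
\]
we need an upper bound for $e(P)$.

\subsection{The degree inequality}

\begin{lemma}\label{lem:deg}
For every $p\in P$ and every time $t$, the number of neighbors of $p$ that follow $p$ at time $t$, minus the number that precede it, is at most $m$.
\end{lemma}

\begin{proof}
During $[t,t+1]$, the element $p$ moves backward once for each element that follows it at time $t$, and forward once for each element that precedes it. At any fixed level, its backward and forward moves alternate. So each of the $m$ central levels contributes at most $1$ to the difference.
\end{proof}

Let $d(p)$ be the smallest of the positions of $p$ at the times $\theta_1,\theta_2,\theta_3$, and let $\theta(p)$ be one of these times at which it is attained. Label the elements $p_1,\dots,p_n$ in nondecreasing order of $d$. At most $3\kappa$ elements have $d\le\kappa$, so $d(p_i)\ge\lceil i/3\rceil$. Put
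\[
\varepsilon_i:=\min\bigl(d(p_i),y+1\bigr)-\lceil i/3\rceil\ge0 .
\]
As $u_P(\kappa)$ is the number of $i$ with $\lceil i/3\rceil\le\kappa<d(p_i)$, we have $\xi=\sum_i\varepsilon_i$.

Let $Z:=\{p:d(p)>y\}$, $z:=|Z|$, and $P^*:=P\setminus Z$. The elements of $Z$ are the last $z$ in our labeling, and
\begin{equation}\label{eq:epsZ}
\varepsilon_i\ge\frac n{18}+\frac{n-i+1}3\quad\text{for }p_i\in Z,
\qquad\text{so}\qquad
\sum_{p_i\in Z}\varepsilon_i\ge z\Bigl(\frac n{18}+\frac z6\Bigr).
\end{equation}
Since $\xi\le n^2/72$, it follows that
\begin{equation}\label{eq:z}
z\le n/6\qquad\text{and}\qquad z\le18\,\xi/n .
\end{equation}

Write $q\prec p$ if $q$ precedes $p$ at time $\theta(p)$. In that case $d(q)<d(p)$, and we call the pair $\{p,q\}$ \emph{related}. Let $X=\{p_1,\dots,p_i\}$ be an initial segment, and let $e^\circ(X)$ be the number of edges inside $X$ whose ends are not related. Add the inequalities of Lemma~\ref{lem:deg} for all $p\in X$, using the time $\theta(p)$ for $p$. An edge inside $X$ contributes $0$ if its ends are related and $2$ otherwise. An edge leaving $X$ contributes $1$. Therefore
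\begin{equation}\label{eq:flow}
2e^\circ(X)+e(X,P\setminus X)\le m|X| .
\end{equation}

\subsection{Layers}

Divide $p_1,\dots,p_n$ into consecutive blocks $\dots,L_2,L_1,L_0$, called \emph{layers}, so that $L_0$ comes last. Let $l_r:=|L_r|$. Let $\Gamma$ be the number of related pairs in $P^*$ that lie in a common layer and are \emph{not} edges of $G$.

\begin{lemma}\label{lem:layers}
For any division into layers,
\[
e(P)\le\frac{mn}2+\sum_r\Bigl(rm\,l_r+\frac{l_r^2}6\Bigr)-\Gamma+\xi+\frac{3\xi}n\Bigl(l_0-3m-\frac n3\Bigr)_++O(n).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:flow}, $e^\circ(P^*)+\frac12e(P^*,Z)\le\frac m2|P^*|$. For each $r\ge1$, again by~\eqref{eq:flow}, at most $m|X_r|$ edges leave the initial segment $X_r:=(L_r\cup L_{r+1}\cup\cdots)\cap P^*$. These account for all edges of $P^*$ between distinct layers, and for all edges from $P^*\setminus L_0$ to $Z$. It remains to count the related edges inside the sets $L_r\cap P^*$, half of the edges from $L_0\cap P^*$ to $Z$, and the edges inside $Z$. The last two items amount to at most
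\[
\frac z2\,|L_0\setminus Z|+\frac{z^2}2=\frac z2\max(l_0,z).
\]

Let $b_r$ be the number of elements in the layers before $L_r$, and let $p_i\in L_r\cap P^*$. The first $\lfloor b_r/3\rfloor$ elements at time $\theta(p_i)$ have $d\le\lfloor b_r/3\rfloor$. Hence they lie in the layers before $L_r$, and they precede $p_i$ at that time. So the number of $q\in L_r$ with $q\prec p_i$ is at most
\[
d(p_i)-1-\lfloor b_r/3\rfloor\le\varepsilon_i+\frac{i-b_r+1}3 .
\]
For every $p_i\in L_r$, whether or not it is in $Z$, put
\[
c_i:=\Bigl(r+\frac12\Bigr)m+\frac{i-b_r+1}3+\varepsilon_i .
\]
We have shown that
\[
e(P)\le\sum_{p_i\in P^*}c_i-\Gamma+\frac z2\max(l_0,z).
\]
Moreover, $\sum_{i=1}^nc_i=\frac{mn}2+\sum_r\bigl(rm\,l_r+l_r^2/6\bigr)+\xi+O(n)$. It is therefore enough to prove that
\[
\frac z2\max(l_0,z)\le\sum_{p_i\in Z}c_i+\frac{3\xi}n\Bigl(l_0-3m-\frac n3\Bigr)_+ .
\]
If $z>l_0$, then $z^2/2\le z(n/18+z/6)\le\sum_{p_i\in Z}c_i$ by~\eqref{eq:z} and~\eqref{eq:epsZ}. If $z\le l_0$, then $Z\subseteq L_0$, and~\eqref{eq:epsZ} gives $c_i\ge m/2+l_0/3+n/18$ for each $p_i\in Z$. Thus $l_0/2\le c_i+(l_0-3m-n/3)/6$. We add over $Z$ and use $z\le18\xi/n$.
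\end{proof}

\subsection{Halving the last two layers}

For $m>n/48$, the trivial estimate $\Gamma\ge0$ will be enough. For smaller $m$ we use the following.

\begin{lemma}\label{lem:ham}
If $l_0,l_1\le n/2$, then $\displaystyle\Gamma\ge\frac{l_0^2+l_1^2}{12}-mn-\frac52\,\xi-O(1)$.
\end{lemma}

\begin{proof}
Partition $P^*$ into three classes $W_s:=\{p\in P^*:\theta(p)=\theta_s\}$. Any two elements of the same class are related. The total number of related pairs in $P^*$ is
\[
\sum_{p\in P^*}\bigl(d(p)-1\bigr)\le\sum_{i=1}^{|P^*|}\bigl(\lceil i/3\rceil-1\bigr)+\xi\le\sum_s\binom{|W_s|}2+\xi,
\]
because the middle sum counts the pairs inside the parts of a balanced partition of $P^*$ into three. So at most $\xi$ related pairs join distinct classes, and~\eqref{eq:flow} yields
\begin{equation}\label{eq:boundary}
\sum_se(W_s,P\setminus W_s)\le2e^\circ(P^*)+2\xi+e(P^*,Z)\le mn+2\xi .
\end{equation}

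Fix $s$, and let $U=L_0\cap W_s$ and $V=L_1\cap W_s$. Let $f(t)$ be the number of elements of $U$ among the first $\lfloor|U\cup V|/2\rfloor$ elements of $U\cup V$ at time $t$, minus $|U|/2$. Then $f$ changes by at most $1$ at each transposition, and $f(t)+f(t+1)\in\{-1,0\}$. So $|f(t)|\le1$ at some time $t$. At that time we can split the ordering of $W_s$ into an initial part $W_s'$ and a final part $W_s''$, so that each of $U$ and $V$ is halved up to $O(1)$ elements. This separates at least $(|U|^2+|V|^2)/4-O(1)$ pairs that lie inside $U$ or inside $V$.

By convexity, the number of pairs separated in this way in the three classes is at least
\[
\frac{|L_0\setminus Z|^2+|L_1\setminus Z|^2}{12}-O(1)\ \ge\ \frac{l_0^2+l_1^2}{12}-\frac{zn}{12}-O(1)\ \ge\ \frac{l_0^2+l_1^2}{12}-\frac32\,\xi-O(1).
\]
All these pairs are related, and each lies in a single layer.

We now bound how many of them are edges. Apply Lemma~\ref{lem:deg} at time $t$ to the elements of $W_s'$, apply it at time $t+1$ to the elements of $W_s''$, and add. An edge inside one of the two parts contributes $0$. An edge between them contributes $2$. An edge leaving $W_s$ contributes at least $-1$. Hence
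\[
2e(W_s',W_s'')\le m|W_s|+e(W_s,P\setminus W_s).
\]
Together with~\eqref{eq:boundary}, this gives $\sum_se(W_s',W_s'')\le mn+\xi$. The remaining separated pairs are counted by $\Gamma$.
\end{proof}

\subsection{The sizes of the layers}

Given positive integers $\mu_0,\mu_1,\dots$, define $h$ by $\sum_r\mu_r(h-3rm)_+=n$, and take
\[
l_r=\mu_r(h-3rm)_+ .
\]
These numbers need not be integers, so we round their partial sums. There are $O(\sqrt{n/m})$ nonempty layers, and so the rounding changes the bounds in Lemmas~\ref{lem:layers} and~\ref{lem:ham} by $O(n)$. Let
\[
F:=\sum_r\Bigl(rm\,l_r+\frac{l_r^2}{6\mu_r}\Bigr)=\frac16\sum_r\mu_r\bigl(h^2-9r^2m^2\bigr)_+ .
\]
Regard $F$ as a function of a real variable $n$, with $m$ fixed. Then $F'=h/3$. Thus $F$ is continuously differentiable and piecewise quadratic, with leading coefficient $1/(6j)$, where $j$ is the sum of the $\mu_r$ over the nonempty layers. Consequently, if $j$ increases to $j+1$ at $n=am$, then the formula for $F$ acquires the term
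\begin{equation}\label{eq:newterm}
-\frac{(n-am)_+^2}{6j(j+1)} .
\end{equation}
We show that in both of the cases below
\begin{equation}\label{eq:goal}
e(P)\le\frac{mn}2+\frac{n^2}6-\sum_{j=1}^\infty\frac{(n-a_jm)_+^2}{6j(j+1)}-\frac m3(n-48m)_++w(m)\,\xi+O(n).
\end{equation}

\medskip\noindent\emph{Case 1: $m>n/48$.} Take $\mu_r=1$ for all $r$. Then $F=n^2/6$ while there is only one layer, and $j$ increases to $j+1$ at $n=3\binom{j+1}2m$. Since $n<48m$, only the values $j\le5$ are relevant, and~\eqref{eq:newterm} gives
\[
F=\frac{n^2}6-\sum_{j=1}^5\frac{(n-a_jm)_+^2}{6j(j+1)} .
\]
From $h+(h-3m)+(h-6m)\le n$ we get $l_0\le3m+n/3$. So Lemma~\ref{lem:layers} gives $e(P)\le mn/2+F+\xi+O(n)$. As $a_6=51$, this is~\eqref{eq:goal}.

\medskip\noindent\emph{Case 2: $m\le n/48$.} Take $\mu_0=\mu_1=2$, and $\mu_r=1$ for $r\ge2$. The layers $L_0,\dots,L_3$ show that $6h-21m\le n$. Hence $l_1\le l_0=2h\le n/3+7m<n/2$, and $l_0-3m-n/3\le n/12$. Lemmas~\ref{lem:layers} and~\ref{lem:ham} now give
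\[
e(P)\le\frac{mn}2+(F+mn)+\Bigl(1+\frac14+\frac52\Bigr)\xi+O(n).
\]
For $48m\le n\le51m$ there are four nonempty layers, so $j=6$ and $h=(n+21m)/6$. In this range
\[
F+mn=\frac{n^2}{36}+\frac{13}6mn-\frac{41}4m^2
=\frac{n^2}6-\sum_{j=1}^5\frac{(n-a_jm)^2}{6j(j+1)}-\frac m3(n-48m).
\]
For $j\ge6$, the value $j$ increases to $j+1$ when $h=3(j-2)m$, that is, at $n=\bigl(3\binom{j+1}2-12\bigr)m=a_jm$. Adding the corresponding terms~\eqref{eq:newterm} gives~\eqref{eq:goal} for all $n\ge48m$.

\medskip
Finally, $m=n-2k-1<n/3$, so that
\[
\binom n2-\frac{mn}2-\frac{n^2}6+\frac{(n-3m)^2}{12}=A(k,n)+O(n).
\]
Subtracting~\eqref{eq:goal} from $\binom n2$ and comparing with~\eqref{eq:C}, we obtain $\chi_{\le k}(P)\ge C(k,n)-w(m)\,\xi-O(n)$. This proves Proposition~\ref{pro:wings}. \qed

\end{document}
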